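\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[matrix,arrow]{xy}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ba}{\bar\alpha}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Su}{\operatorname{Succ}}
\newcommand{\Pd}{\operatorname{Pred}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Biregular algebras of period four]{Biregular algebras of generalized quaternion type:\\ a short proof and a missing family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
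Erdmann, Hajduk and Skowyrski stated a classification of the algebras of generalized quaternion type with biregular Gabriel quiver. We give a short proof, in which the defining relations are found by rotating cycles under the symmetrizing form. The statement needs one correction: the triangle quiver carries a further family, the higher triangle algebras. For every other quiver the theorem is proved as stated.
\end{abstract}

\maketitle

\section{Introduction}

All algebras are basic, indecomposable and finite-dimensional over an algebraically closed field $K$ of any characteristic. Modules are finite-dimensional right modules, and $\Omega$ is the syzygy operator. A tame symmetric algebra is called a \emph{TSP4 algebra} if it is periodic of period $4$ as a bimodule. It is of \emph{generalized quaternion type} (GQT) if it is representation-infinite and all its simple modules have $\Omega$-period $4$. An \emph{$n$-vertex} of a quiver is a vertex where exactly $n$ arrows start and $n$ arrows end. A quiver is \emph{biregular} if it has only $1$-vertices and $2$-vertices.

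The main examples of TSP4 algebras are the weighted surface algebras of Erdmann and Skowro\'nski \cite{WSA,WSA-GV,WSA-corr}, and their higher tetrahedral and higher spherical algebras \cite{HTA,HSA}. The GQT algebras with at least three vertices, all of them $2$-vertices, were classified in \cite{AGQT}. Erdmann, Hajduk and Skowyrski located the $1$-vertices of a biregular GQT algebra in \cite{EHS2}. The Main Theorem of their paper \cite{EHS3} asserts that the three families above exhaust the biregular case.

That assertion is false for one quiver, the triangle quiver
$$Q^T:\qquad\xymatrix{c\ar@<.4ex>[r]^{\eta} & a\ar@<.4ex>[l]^{\ve}\ar@<.4ex>[r]^{\ve'} & d.\ar@<.4ex>[l]^{\eta'}}$$
Put $X=\ve\eta$ and $Y=\ve'\eta'$. For $r\geqslant2$ and $\lambda\in K^*$, we define the \emph{higher triangle algebra} $T(r,\lambda)$ as the quotient of the completed path algebra of $Q^T$ by the closed ideal of the relations
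\begin{equation}\label{H}
\eta Y=\eta X,\qquad Y\ve=X\ve,\qquad \eta'X=\eta'(Y+\lambda Y^r),\qquad X\ve'=(Y+\lambda Y^r)\ve'.
\end{equation}
Proposition \ref{triangle} shows that it is TSP4 and lies in none of the three families. The step of \cite{EHS3} that fails is the claim in its Section 6.5 that $\eta'\ve\eta\ve$ lies in the fifth power of the radical. We prove the following corrected statement.

\begin{mthm}
For an algebra $\La$ with a biregular Gabriel quiver on three or more vertices, the following are equivalent.
\begin{enumerate}
\item[(i)] $\La$ is TSP4.
\item[(ii)] $\La$ is GQT.
\item[(iii)] $\La$ is isomorphic to a non-exceptional weighted surface algebra, a higher tetrahedral algebra, a higher spherical algebra or a higher triangle algebra.
\end{enumerate}
\end{mthm}

For Gabriel quivers other than $Q^T$ this is exactly the theorem of \cite{EHS3}.

The proof in \cite{EHS3} computes bases of all projective modules and then builds an auxiliary $2$-regular algebra. It checks that this algebra is symmetric and tame and has periodic simple modules, in order to apply \cite{AGQT} to it. The spherical quiver is left to a separate paper \cite{E25}. We need none of these steps. We give the arrows weights so that each relation has a unique lightest term. A cycle of maximal weight then shows that the symmetrizing form vanishes on almost all cycles (Lemma \ref{vanish}), and the relations of a weighted surface algebra follow. When this choice of weights is not available, a short calculation gives \eqref{H}.

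Two classification results are quoted, both of which are also inputs to \cite{EHS3}. They are the position of the $1$-vertices \cite{EHS2}, and the theorem of \cite{AGQT}, which we use only when there is no $1$-vertex. We also quote the basic properties of the known families. No result of \cite{EHS3} or \cite{E25} is used.

Several ideas have earlier sources. The matrices of Section \ref{basic} and the rotation of triangles come from \cite{AGQT,EHS1}. Wild trees are used as in \cite[Section 4]{EHS3}, where critical blocks also appear, and the dimension count in Lemma \ref{critical} is that of \cite[Lemma 4.2]{EHS2}. Successive substitution of arrows is standard for quivers with potential \cite{DWZ,GLS}. Repeated rewriting of a path that mixes the permutations $f$ and $g$ was used by Ladkani \cite{Lad}. Over $\mathbb C$, the algebras $T(r,\lambda)$ and the derived equivalence in Proposition \ref{triangle} occur in work of Zhang \cite[Section 1.3]{Zh}, through the potentials $x^2+xy+\frac14y^2+x^{r+1}$.

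Section \ref{basic} collects general tools, and Section \ref{wsa} describes the algebras in (iii). Section \ref{gqt} contains the consequences of tameness, and Section \ref{normal} derives the relations. The proof is completed in Section \ref{proof}.

\section{Basic notions}\label{basic}

We write $\La=\widehat{KQ}/I$, where $Q$ is the Gabriel quiver and $I$ lies in the square of the arrow ideal $R$ of the completed path algebra. Paths are composed from left to right. The radical of $\La$ is $J$, and $S_i$ is the top of $P_i=e_i\La$. To \emph{adjust} the arrows is to replace them by other elements of the spaces $e_iJe_j$ giving a basis of $J/J^2$. We write $p\prec\rho$ if the path $p$ occurs in $\rho\in\widehat{KQ}$. An arrow is \emph{single} if no other arrow is parallel to it. Where they exist, $\ba$ is the other arrow with the source of $\alpha$, and $\alpha^*$ is the other arrow with its target.

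Let $\La$ be symmetric, with symmetrizing linear form $\tr$. We use the following standard facts \cite[Chapter IV]{SkY}. The form vanishes on paths that are not closed, and it is invariant under rotation of closed paths. An element $u$ is zero if and only if $\tr(up)=0$ for all paths $p$. The socle of $P_i$ is a line in $e_i\La e_i$, and it lies in $u\La$ for every non-zero $u\in P_i$. The quiver $Q$ is strongly connected.

Consider the condition
\begin{enumerate}
\item[(P)] $\La$ is symmetric, $|Q_0|\geqslant3$, and $\Omega^4(S_i)\cong S_i$ for all $i$.
\end{enumerate}
It gives $\Omega^2(S_i)\cong\Omega^{-2}(S_i)$. So, for any choice of arrows, a minimal projective presentation and a minimal injective copresentation of $S_i$ splice to an exact sequence
\begin{equation}\label{seq}
0\to S_i\to P_i\xrightarrow{(\gamma)}\bigoplus_{t(\gamma)=i}P_{s(\gamma)}\xrightarrow{(M_{\alpha\gamma})}\bigoplus_{s(\alpha)=i}P_{t(\alpha)}\xrightarrow{(\alpha)}P_i\to S_i\to0 .
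\end{equation}
Lift the entries $M_{\alpha\gamma}$ to $R$. The rows and columns give elements of $I$,
$$r_\alpha=\sum_\gamma M_{\alpha\gamma}\gamma,\qquad r'_\gamma=\sum_\alpha\alpha M_{\alpha\gamma}.$$
Both $r_\theta$ and $r'_\theta$ go from $t(\theta)$ to $s(\theta)$. Put $\bar I=I/(RI+IR)$.

\begin{lemma}\label{relations}
Assume \emph{(P)}.
\begin{enumerate}
\item[(a)] Each of the families $(r_\theta)$ and $(r'_\theta)$, $\theta\in Q_1$, gives a basis of $\bar I$. Any family giving a basis of $\bar I$ generates $I$ as a closed ideal.
\item[(b)] If $i$ is a $2$-vertex, there are no $u\in e_iJe_j$, $v\in e_jJe_k$, $w\in e_kJe_i$, all outside $J^2$, with $uv=0=vw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Omega^2(S_i)\cong e_iI/e_iRI$, with top $e_i\bar I$, and the columns are minimal generators of this module. For the rows, apply $\Hom_\La(-,\La)$ to \eqref{seq}. The last claim is Nakayama's lemma.

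(b) Take $u$ as an arrow. Then $(v,0)$ is a minimal generator of $\Omega^2(S_i)$, so it is the image of $e_k$ under a projective cover $P_k\oplus P_l\to\Omega^2(S_i)$. The kernel is isomorphic to the local module $P_i/\soc P_i$. It contains $(w,0)$ outside its radical, and is therefore generated by $(w,0)$. So $P_l$ is a summand of $\Omega^2(S_i)$, which is impossible.
\end{proof}

A path of length two is \emph{bound} if it occurs in an element of $I$. If $\theta$ is single, then $r_\theta$ and $r'_\theta$ are proportional in $\bar I$. Hence they contain the same paths of length two, and the same paths of length three without a bound subpath.

Given generators of the closed ideal $I$, call a path \emph{free} if none of its subpaths occurs in a generator. A path of length two is free exactly when it is not bound. A \emph{free tree} is a finite tree quiver $\Gamma$ with a morphism to $Q$ that sends paths to free paths, and is injective on the arrows starting, and on the arrows ending, at each vertex.

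\begin{lemma}\label{tree}
For any tame algebra, every free tree is Dynkin or Euclidean.
\end{lemma}

\begin{proof}
The free paths of length at most $|\Gamma_0|$ form a basis of a monomial factor algebra. Its universal Galois covering has a free group and contains $K\Gamma$ as a full convex subcategory. Tameness passes to factor algebras, to such coverings \cite[Proposition 2]{DS}, and to full subcategories.
\end{proof}

We describe a star by listing the arrows along each arm, starting from the centre and ignoring direction. Stars with arms of lengths $1,2,6$ or $2,2,3$ are wild. For example, the star with arms $(\theta)$, $(\alpha,\ba)$, $(\ba,\alpha,\ba,\alpha,\ba,\alpha)$ shows the following for a tame algebra.
\begin{enumerate}
\item[(K)] If $\theta$ ends at the source of parallel arrows $\alpha,\ba$, then $\theta\alpha$ or $\theta\ba$ is bound.
\end{enumerate}

\section{Weighted surface algebras}\label{wsa}

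\subsection{Definition and known results}
We follow \cite{WSA-corr,WSA-SD}. Let $\hat Q$ be a $2$-regular quiver with a permutation $f$ of its arrows such that $f(\theta)$ starts at $t(\theta)$ and $f^3=1$. Put $g(\theta)=\overline{f(\theta)}$, and let $n_\theta$ be the length of the $g$-orbit of $\theta$. Choose integers $m_\theta\geqslant1$ and scalars $c_\theta\in K^*$, constant on $g$-orbits, with $q_\theta=m_\theta n_\theta\geqslant2$. The arrow $\theta$ is \emph{virtual} if $q_\theta=2$. One requires $q_\theta\geqslant3$ if $\bar\theta$ is virtual, and $q_\theta\geqslant4$ if $\bar\theta$ is a virtual loop.

A \emph{$g$-path} is a path $\theta g(\theta)g^2(\theta)\cdots$. Let $A_\theta$ and $B_\theta$ be the $g$-paths starting with $\theta$ of lengths $q_\theta-1$ and $q_\theta$. The \emph{weighted surface algebra} is the quotient of $K\hat Q$ by the relations
\begin{enumerate}
\item[(1)] $\theta f(\theta)=c_{\bar\theta}A_{\bar\theta}+b_\theta B_{\bar\theta}$, where $b_\theta\in K$ is zero unless $f(\theta)=\theta$;
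\item[(2)] $\theta f(\theta)g(f(\theta))=0$, unless $f^2(\theta)$ is virtual, or $f(\bar\theta)$ is virtual and $q_{\bar\theta}=3$;
\item[(3)] $\theta g(\theta)f(g(\theta))=0$, unless $f(\theta)$ is virtual, or $f^2(\theta)$ is virtual and $q_{f(\theta)}=3$.
\end{enumerate}
Its Gabriel quiver consists of the non-virtual arrows. The \emph{exceptional} algebras are the singular disc, tetrahedral, triangle and spherical algebras \cite[Section 3]{WSA-GV}. The first has two vertices and the second has no virtual arrow. The last two are recalled below.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] Non-exceptional weighted surface algebras, higher tetrahedral algebras and higher spherical algebras are TSP4 \cite{WSA-GV,WSA-corr,WSA-SD,HTA,HSA}.
\item[(b)] In a non-exceptional weighted surface algebra, $B_\theta$ spans the socle of $P_{s(\theta)}$. If neither $\theta$ nor $\bar\theta$ is virtual, then $B_\theta$ and the proper initial subpaths of $B_\theta$ and $B_{\bar\theta}$ form a basis of $P_{s(\theta)}$ \cite{WSA-GV,WSA-corr,WSA-SD}.
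\item[(c)] A GQT algebra with a $2$-regular Gabriel quiver on at least three vertices is a non-exceptional weighted surface algebra or a higher tetrahedral algebra \emph{(\cite[Main Theorem]{AGQT} with \cite[Theorem 1.2]{WSA-SD})}.
\end{enumerate}
\end{thm}

\subsection{The triangle and spherical quivers}\label{special}
The spherical quiver $Q^S$ consists of two paths $\alpha\beta,\varrho\omega$ from $a$ to $b$ and two paths $\gamma\sigma,\nu\delta$ from $b$ to $a$, passing through four distinct $1$-vertices. Put
$$\ve=\varrho+\nu,\quad\eta=\omega+\delta,\quad\ve'=\alpha+\gamma,\quad\eta'=\beta+\sigma,\quad X=\ve\eta,\quad Y=\ve'\eta'.$$
Then \eqref{H} makes sense on $Q^T$ for all $r\geqslant1$, and on $Q^S$ for odd $r$. Let $H(Q,r,\lambda)$ be the quotient of $\widehat{KQ}$ by the closed ideal of these relations.

\emph{If an algebra with Gabriel quiver $Q=Q^T$ or $Q^S$ satisfies \emph{(P)} and \eqref{H}, then it is $H(Q,r,\lambda)$.} Indeed, $Q$ has no cycle of length three, so $I\subseteq R^3$ by Lemma \ref{relations}(a). The components of \eqref{H} give one relation for each arrow, each with non-zero cubic part, so they form a basis of $\bar I$.

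Comparing with the defining relations in \cite{HSA} and \cite[Section 3]{WSA-GV}, we obtain two identifications. The higher spherical algebra $S(m,\lambda)$, $m\geqslant2$, $\lambda\neq0$, is $H(Q^S,2m-1,\lambda)$. For $\lambda\neq0,-1$, the algebras $H(Q,1,\lambda)$ are the non-singular triangle and spherical algebras, which are weighted surface algebras with parameter $1+\lambda$. The singular triangle and spherical algebras satisfy \eqref{H} with $\lambda=0$.

\begin{prop}\label{triangle}
For $r\geqslant2$ and $\lambda\in K^*$, the algebra $T(r,\lambda)$ is TSP4 with Gabriel quiver $Q^T$. It is not a weighted surface algebra, a higher tetrahedral algebra or a higher spherical algebra.
\end{prop}

\begin{proof}
Add to $Q^T$ virtual arrows $\xi\colon c\to d$ and $\xi'\colon d\to c$, and let $f=(\ve\ \xi\ \eta')(\ve'\ \xi'\ \eta)$. Let $A$ be the weighted surface algebra with $m_\ve=2$, $m_{\ve'}=r+1$, $c_\ve=c_\xi=1$ and $c_{\ve'}=-\lambda$. It is not exceptional. With $\vf=Y-X$, it satisfies
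$$\eta\vf=0=\vf\ve,\qquad\eta'X=-\lambda\eta'Y^r,\qquad X\ve'=-\lambda Y^r\ve'.$$
Let $C$ be the complex $\eta\colon P_a\to P_c$ in degrees $0,1$. By Lemma \ref{relations}(a), its kernel is $\vf A$. Every map from $P_a$ or $P_d$ to $P_c$ factors through $\eta$, and $A$ is symmetric, so $U=P_a\oplus P_d\oplus C$ is a tilting complex. Being TSP4 is invariant under derived equivalence (see \cite[Theorems 2.1 and 2.3--2.5]{HSA}). Hence $B=\End(U)$ is TSP4.

Let $\tilde\eta\colon P_a\to C$ and $\tilde\ve\colon C\to P_a$ be given in degree $0$ by $\vf$ and by the identity. Maps from $P_a\oplus P_d$ to $C$ factor through $\tilde\eta$, and maps in the other direction factor through $\tilde\ve$. Modulo scalars and homotopy, an endomorphism of $C$ vanishes in degree $1$, so it has the form $\tilde\eta u\tilde\ve$. Moreover $\tilde X:=\tilde\ve\tilde\eta=Y-X$. Thus $\tilde\ve,\tilde\eta,\ve',\eta'$ and the idempotents generate $B$. Its quiver is strongly connected, so it is $Q^T$.

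We have $\tilde\eta X=0$, and $X\tilde\ve$ is homotopic to zero. Substituting $X=Y-\tilde X$ in these two equations and in the last two relations of $A$ gives \eqref{H}. So $B\cong T(r,\lambda)$, and $\dim e_aBe_a=\dim e_aAe_a=r+3$.

No path of length three in $T(r,\lambda)$ lies in $J^4$, whatever the choice of arrows. In a weighted surface algebra with Gabriel quiver $Q^T$, this property and relation (1) for the two virtual arrows force $q_\eta=q_{\eta'}=4$. Then $\dim e_a\La e_a=4$ by Theorem \ref{known}(b), whereas $r+3>4$. The other two families have six vertices.
\end{proof}

\section{Algebras of generalized quaternion type}\label{gqt}

In Sections \ref{gqt} and \ref{normal}, $\La$ is a GQT algebra whose quiver $Q$ is biregular, has at least three vertices, and has a $1$-vertex. By strong connectivity, no non-empty set of $2$-vertices is closed under successors.

\begin{thm}[{\cite[Main Theorem]{EHS2}}]\label{blocks}
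Every $1$-vertex $c$ lies on a cycle $a\to c\to a$ or $a\to c\to b\to d\to a$, where $a,b$ are $2$-vertices and $d$ is a $1$-vertex.
\end{thm}

An arrow between $2$-vertices is \emph{short}. A path of length two through a $1$-vertex is a \emph{long link}. A \emph{link} is a short arrow or a long link. Two links start and two end at each $2$-vertex, so the notation $\bar z$, $z^*$ extends to links. By Theorem \ref{blocks}, every long link $a\to b$ has an \emph{opposite} long link $b\to a$, possibly itself when $a=b$.

For a long link $x=\alpha\beta$ put $\vf_x=M_{\beta\alpha}$, so that $r'_\alpha=\beta\vf_x$ and $r_\beta=\vf_x\alpha$. As generators of $I$ we take these two relations for each long link, and $r_\theta$ for each short arrow $\theta$.

\subsection{Triangles}
A \emph{triangle} is a triple of arrows $(\alpha,\beta,\gamma)$ with $\beta\gamma\prec r_\alpha$. It is \emph{short} if its arrows are short.

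\begin{lemma}\label{rotation}
A rotation of a triangle is a triangle. Hence the bound paths are the paths of length two along triangles.
\end{lemma}

\begin{proof}
Suppose there are two arrows $i\to j$. By (K), its dual and Lemma \ref{relations}(a), the predecessors of $i$ are the successors of $j$. If there were only one such vertex $k$, then $\{i,j,k\}$ would be a set of $2$-vertices closed under successors. So there are two, and all arrows ending at $i$ or starting at $j$ are single. Thus at least two arrows in any cycle $\alpha\beta\gamma$ are single. If $\gamma$ is single, then
$$\beta\gamma\prec r_\alpha\iff\beta\prec M_{\alpha\gamma}\iff\alpha\beta\prec r'_\gamma\iff\alpha\beta\prec r_\gamma.$$
Two such equivalences connect the three rotations.
\end{proof}

Rescaling the arrows, or changing them by elements of $J^2$, does not alter the triangles. A long link is \emph{critical} if it is bound. If a bound path contains an arrow of a long link, then its triangle contains the whole link, which is therefore critical.

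\begin{lemma}\label{critical}
Let $y=\nu\delta\colon b\to a$ be critical, with triangle $(\sigma,\nu,\delta)$. Then $a\neq b$, and $x=\bar\sigma$ is a non-critical long link $\alpha\beta\colon a\to b$. The links $\gamma=\bar y$ and $\tau=y^*$ are short, $(\sigma,\gamma,\tau)$ is a triangle, and $t(\gamma)\notin\{a,b\}$.
\end{lemma}

Whenever a critical link is under discussion, $x,y,\sigma,\gamma,\tau$ have this meaning.

\begin{proof}
If $a=b$, then $Q$ has only two vertices. So $a\neq b$, and $x$ is opposite to $y$.

Suppose that $\bar y$ ends at $a$. Then $a,b$ are the only $2$-vertices, and the four links generate the radical of the tame symmetric algebra $E=(e_a+e_b)\La(e_a+e_b)$. The relation $r_\sigma$ gives $y\in K\bar y+\rad^3E$. So the quiver of $E$ has one arrow $b\to a$, at most two arrows $a\to b$, and no loops. By (K) for $E$, the space $e_b\rad^2E/e_b\rad^3E$ has dimension at most one. Hence $e_bE$ is uniserial, with alternating composition factors that begin and end with $b$, and $\dim e_b\La e_b>\dim e_b\La e_a$. But \eqref{seq} at $t(\nu)$ shows that $P_a$ and $P_b$ have the same dimension vector. As the Cartan matrix is symmetric, this is a contradiction.

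So $y$ is the only link $b\to a$, and $x$ is not critical. The links starting at $a$ are the links ending at $b$. Therefore $\gamma$ is not a loop, and $\gamma,\tau$ have no opposite long links, so they are short. If $\sigma\gamma$ were free, the star at $b$ with arms $(\beta)$, $(\gamma,\gamma^*)$, $(\sigma,\alpha,\beta,\sigma,\alpha,\beta)$ would be free. So $\sigma\gamma$ lies in a triangle, and its third arrow must be $\tau$.
\end{proof}

\begin{lemma}\label{short}
\begin{enumerate}
\item[(a)] At a $2$-vertex meeting a long link, either all links are long, or exactly one short arrow ends and exactly one starts, and their product is bound.
\item[(b)] If $Q\neq Q^T,Q^S$, then no two long links are parallel.
\item[(c)] Every short arrow lies in a short triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the vertex meets a critical link, use Lemma \ref{critical}. Otherwise, by duality, we may assume that a short arrow $\theta$ ends there. Some long link $\alpha\beta$ ends there too, and some long link $\nu\delta$ starts there. The paths $\beta\nu$, $\beta\bar\nu$, $\theta\nu$ are free. The star with arms $(\beta)$, $(\nu)$, $(\bar\nu)$, $(\theta,\bar\theta)$ is wild, so $\theta\bar\nu$ is bound. In particular $\bar\nu$ is short.

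(b) Given two long links $b\to a$, both links ending at $b$ are long by (a). They have opposites, so they start at $a$. Then $Q$ is $Q^T$ or $Q^S$.

(c) If an end of the short arrow $\theta$ meets a long link, use (a). Otherwise let $\beta,\bar\beta$ start at $t(\theta)$. The star with arms $(\beta,\beta^*)$, $(\bar\beta,\bar\beta^*)$, $(\theta,\bar\theta,\bar\theta^*)$ is wild, so $\theta\beta$ or $\theta\bar\beta$ is bound.
\end{proof}

We next adjust each pair of parallel arrows $i\to j$. By the proof of Lemma \ref{rotation}, there are two paths $j\xrightarrow{\beta}k\xrightarrow{\theta}i$ and $j\xrightarrow{\bar\beta}k'\xrightarrow{\theta^*}i$, and all arrows at $k$ and $k'$ are single. The entries $M_{\theta\beta}$ and $M_{\theta^*\bar\beta}$ are independent modulo $J^2$. Otherwise, for a suitable choice of arrows, one arrow $i\to j$ would lie in no triangle. We take these two entries as the arrows $i\to j$. Now each of them lies in exactly one triangle, and every bound path determines the third arrow of its triangle.

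A short arrow $\alpha$ therefore begins one or two short triangles. If there are two, they have the form $(\alpha,\beta,\gamma)$ and $(\alpha,\bar\beta,\gamma^*)$, and we call $\alpha$ \emph{shared}. In that case all arrows at both ends of $\alpha$ are short, by Lemma \ref{short}(a). Writing $\Su$ and $\Pd$ for the sets of successors and predecessors of a vertex, we also have
\begin{equation}\label{shared}
\Su(t(\alpha))=\Pd(s(\alpha)).
\end{equation}
A short triangle is \emph{full} if all its arrows are shared.

\begin{lemma}\label{full}
Exactly one of the two triangles of a shared arrow is full.
\end{lemma}

\begin{proof}
Let $\alpha\colon i\to j$ have the two triangles above. Call $\alpha$ \emph{bad} if neither is full, and suppose this is so. By Lemma \ref{short}(c) we may assume that $\alpha^*\beta$ is bound. Then $\beta$ is shared, so $\gamma$ is not. Hence $\gamma\ba$ is free and $\gamma^*\ba$ is bound, so $\gamma^*$ is shared and $\ba$ is not. It follows that $\bar\beta$ is not shared, so $\alpha^*\bar\beta$ is free and $\alpha^*$ is not shared. The second triangles of $\beta$ and $\gamma^*$ contain $\alpha^*$ and $\ba$ respectively, so $\beta$ and $\gamma^*$ are bad. Thus every end of a bad arrow is the target of a bad arrow, and both successors $t(\beta)$, $s(\gamma^*)$ of $j$ are ends of bad arrows. These ends form a set of $2$-vertices closed under successors, a contradiction.

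Suppose both triangles are full. Then all arrows at $i$ and $j$ are shared. Put $U=\Pd(j)$, $V=\Su(i)$ and $W=\Su(j)=\Pd(i)$. For $u\in U$, $v\in V$ and $w\in W$, \eqref{shared} gives
$$\Pd(u)=\Su(v)=W,\qquad\Su(w)=U,\qquad\Pd(w)=V.$$
An arrow starting at $u$ lies in a short triangle, so it ends in $V$. Hence $U\cup V\cup W$ is closed under successors, again a contradiction.
\end{proof}

Consequently there is a unique permutation $f$ of the short arrows such that $(\theta,f(\theta),f^2(\theta))$ is a short triangle which is not full. It satisfies $f^3=1$. For a critical link, none of $\sigma,\gamma,\tau$ is shared, so they form an $f$-orbit.

\subsection{Minimal relations around $1$-vertices}

\begin{lemma}\label{square}
Let $x=\alpha\beta$ and $y=\nu\delta$ be opposite long links.
\begin{enumerate}
\item[(a)] If neither is critical, then a long link occurs in $\vf_x$.
\item[(b)] If $y$ is critical, then after adjusting $\sigma$ we have
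$$x\gamma\nprec r_\tau,\qquad\tau x\nprec r'_\gamma,\qquad x\prec\vf_y,\qquad y\alpha\prec r'_\beta,\qquad\gamma\tau\alpha\nprec r'_\beta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. A path starting or ending at $t(\alpha)$ can occur only in the generators $\beta\vf_x$ and $\vf_x\alpha$. The link $\bar y$ is not critical, by Lemma \ref{critical}. So $\beta y\alpha$, $\beta\bar y$ and $\delta^*\alpha$ are free. Attach $\bar\nu$ to the second vertex of the path $\beta\nu\delta\alpha$, and $\delta^*$ to the fourth. This gives a free tree of type $\widetilde{\mathbb D}_6$. Extend it at the end of $\bar\nu$, by $\bar\nu^*$ if $\bar y$ is short and by the second arrow of $\bar y$ otherwise. The result is free and wild, a contradiction.

(b) The entry $M_{\tau\gamma}$ contains $\sigma$, so we may take it as the new $\sigma$. This can be done for all critical links together: by Lemma \ref{critical}, neither $\gamma$ nor $\tau$ is parallel to a long link, so no arrow at $t(\gamma)$ is changed. Now $r_\tau=\sigma\gamma+M_{\tau\gamma^*}\gamma^*$ and $r'_\gamma=\tau\sigma+\bar\tau M_{\bar\tau\gamma}$, which gives the first two claims.

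Use $r'_\gamma$ as a generator in place of $r_\gamma$. Then $\tau x$ is free. The star at $a$ with arms $(\delta)$, $(\tau,\bar\tau)$, $(\alpha,\beta,\sigma,\alpha,\beta,\sigma)$ is wild, so $\delta x$ is not free. This means $x\prec\vf_y$.

The paths $\delta\alpha\beta$ and $\tau\alpha\beta$ have no bound subpath. Comparing $r_\nu$ with $r'_\nu=\delta\vf_y$, and $r_\gamma$ with $r'_\gamma$, we get $\delta\alpha\prec M_{\nu\beta}$ and $\tau\alpha\nprec M_{\gamma\beta}$. The last two claims follow, since $r'_\beta=\nu M_{\nu\beta}+\gamma M_{\gamma\beta}$.
\end{proof}

\subsection{Weights}
Call $\La$ \emph{balanced} if $Q$ is $Q^T$ or $Q^S$ and, for each link $z$, both links from $t(z)$ to $s(z)$ occur in $\vf_z$. This does not depend on the choice of arrows. Write $z_1$ for the first arrow of a link $z$. Given weights on the arrows, the weight $w(p)$ of a path is the sum of the weights of its arrows.

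\begin{prop}\label{weights}
Suppose $\La$ is not balanced. Then $f$ extends to a permutation of all links which acts on long links as an involution, sending each to an opposite one. Moreover, the arrows have positive integer weights such that:
\begin{enumerate}
\item[(a)] every link has weight at least $6$, and parallel arrows have equal weights;
\item[(b)] non-critical links have weight less than $12$, and each cycle $x\gamma\tau$ has weight $18$;
\item[(c)] for every link $z$, the path $L_z=zf(z)_1$ equals in $\La$ a linear combination of heavier paths.
\end{enumerate}
\end{prop}

\begin{proof}
First let $Q\neq Q^T,Q^S$. For a long link $z$, let $f(z)$ be its unique opposite. Give weight $7$ to the shared arrows and to the arrows $\sigma,\nu,\delta$ of each critical link $y$. Give weight $3$ to the two arrows of its opposite $x$. The remaining short arrows get weight $6$, and the remaining arrows of long links get weight $5$. So $w(x)=w(\gamma)=w(\tau)=6$ and $w(y)=14$, and all other long links have weight $10$. Parts (a) and (b) are clear.

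Let $z$ be short. Then $w(L_z)\leqslant14$, and $L_z$ occurs in the generator belonging to $f^2(z)$, where we use $r'_\gamma$ for each critical link. Consider another term of this generator.
\begin{itemize}
\item If it has three or more links, its weight is at least $18$.
\item If it has two links and one is long, its weight is at least $16$, because $x\gamma$ and $\tau x$ are excluded by Lemma \ref{square}(b).
\item If it has two short links, it forms a full triangle with $f^2(z)$ and has weight $14$. Then $z$ and $f(z)$ are not both shared, so $w(L_z)\leqslant13$.
\item If it is one link, it is a critical link $y$. Then $L_z=\gamma\tau$ has weight $12<14$.
\end{itemize}

Let $z$ be long and not critical. By Lemma \ref{square}, $z$ occurs in $\vf_{f(z)}$, and we use the relation $\vf_{f(z)}f(z)_1$. The other terms of $\vf_{f(z)}$ have at least two links, except for $\sigma$ when $z=x$. All are heavier than $z$. For critical $z=y$ we use $r'_\beta$. Its terms other than $y\alpha$ have the form $p\alpha$, where $p$ has at least three links, so $w(p)\geqslant18>w(y)$.

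Now let $Q=Q^T$ or $Q^S$, so that no path is bound. For opposite links $z=\alpha\beta$ and $z'=\nu\delta$, comparing $r'_\alpha$ with $r_\alpha$ and $r'_\delta$ with $r_\delta$ gives
$$z'\prec\vf_z\iff\beta\nu\prec M_{\alpha\delta}\iff z\prec\vf_{z'}.$$
Since $\La$ is not balanced, we can choose $z,z'$ for which these conditions fail. By Lemma \ref{square}(a), they hold for the pairs $z,\overline{z'}$ and $z',\bar z$. Let $f$ interchange the members of each of these pairs. Give $z,z'$ weight $5+5$, and any other link weight $5+6$. Then each link $u$ is the unique lightest term of $\vf_{f(u)}$, and (c) follows.
\end{proof}

\section{Normal form of the relations}\label{normal}

In this section $\La$ is not balanced, and we fix $f$ and $w$ as in Proposition \ref{weights}. Define a permutation $g$ of $Q_1$ as follows. It sends the first arrow of a long link to the second, and the last arrow of a link $z$ to the first arrow of $\overline{f(z)}$. Let $\omega_z$ be $f^2(z)$ if $z$ is short, and the second arrow of $f(z)$ if $z$ is long. Then $\Delta_z=L_z\omega_z$ is a closed path of weight at least $18$, and $g(\omega_z)=\bar z_1$.

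\subsection{Adjusting the arrows}

\begin{lemma}\label{adjust}
After changing the arrows by elements of $J^2$, every $L_z$ is a linear combination of heavier $g$-paths that start with $\bar z_1$.
\end{lemma}

\begin{proof}
Let $F^n\subseteq\La$ be spanned by the paths of weight at least $n$. It is zero for large $n$. A path that starts at a $2$-vertex and is not a $g$-path contains some $L_z$. So if it has weight $n$, it lies in $F^{n+1}$. Adding to each arrow $\theta$ a parallel element of $F^{w(\theta)+k}$, $k\geqslant1$, changes a path of weight $n$ by an element of $F^{n+k}$. In particular it preserves all the spaces $F^n$ and Proposition \ref{weights}(c).

Let $G_z$ be the span of the $g$-paths that start with $\bar z_1$ and are heavier than $L_z$. Suppose that $L_z\in G_z+F^{w(L_z)+k}$ for all $z$, as is the case for $k=1$. Write $\theta=f(z)_1$. Modulo $F^{w(L_z)+k+1}$ we then have $L_z\in G_z+zu_\theta$, where $u_\theta$ is a multiple of a $g$-path of weight $w(\theta)+k$ that starts with $\bar\theta$ and is parallel to $\theta$.

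Replace all these arrows $\theta$ by $\theta-u_\theta$ simultaneously, and work modulo $F^{w(L_z)+k+1}$. The paths spanning $G_z$ do not change. The change of $\theta$ removes the term $zu_\theta$. The change of $z_1$ contributes a multiple of a path of weight $w(L_z)+k$ starting with $\bar z_1$, which either lies in $G_z$ or vanishes. So the hypothesis now holds for $k+1$. For large $k$ it is the assertion.
\end{proof}

The paths in Lemma \ref{adjust} have length at least two, since $L_z\in J^2$. Multiplying by $\omega_z$ when $z$ is long, we obtain for every link $z$
\begin{equation}\label{rewrite}
zf(z)=\sum_p\lambda_p\,p,
\end{equation}
where each $p$ is a $g$-path made of links, starts with $\bar z$, and is heavier than $zf(z)$. If $z$ is long, then $p$ has at least two links and ends with $f(z)$. If $z$ is short, then $p$ has at least two links unless $zf(z)=\gamma\tau$ and $p=y$, by Proposition \ref{weights}(b).

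\subsection{Cycles and the symmetrizing form}
We regard a closed path of positive length, up to rotation, as a cyclic word in links. Cyclically consecutive links $z,z'$ form an \emph{$f$-turn} if $z'=f(z)$, and a \emph{$g$-turn} otherwise. Let $\cZ$ be the set of cycles with at least three links and an $f$-turn, other than the cycles $\Delta_z$ with $z$ short and the cycles $x\gamma\tau$ attached to critical links.

\begin{lemma}\label{vanish}
The form $\tr$ vanishes on $\cZ$.
\end{lemma}

\begin{proof}
Otherwise choose $C\in\cZ$ of maximal weight with $\tr(C)\neq0$. Write $C=v\,z\,f(z)\,C'$, where $v,z$ are links and $C'$ may be empty. If $C$ has a $g$-turn, arrange that $v,z$ is one. By \eqref{rewrite}, $\tr(C)$ is a combination of the values of $\tr$ on heavier cycles $C_1=vpC'$. It suffices to show that these lie in $\cZ$.

First, $C_1$ has an $f$-turn. If $v,z$ is a $g$-turn, then $v,\bar z$ is an $f$-turn. Otherwise all turns of $C$ are $f$-turns, and the turn preceding $v$ survives in $C_1$. This is clear if $C'$ is not empty. If $C'$ is empty, then $z$ is long because $C\in\cZ$, and so $p$ ends with $f(z)$.

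If $p$ has at least two links, then $C_1$ has at least three links, a $g$-turn, and weight greater than $18$. So $C_1\in\cZ$. In the remaining case $zf(z)=\gamma\tau$ and $p=y$. Then $v$ is $x$ or $\sigma$, so $C'$ is not empty. Hence $C_1$ has at least three links and contains $y$, and again $C_1\in\cZ$.
\end{proof}

In particular, for every link $z$ and every path $p$ of positive length,
\begin{equation}\label{dual}
\tr(L_zp)=0\quad\text{unless }p=\omega_z,\text{ or }L_z=\gamma\tau\text{ and }p=x.
\end{equation}
It follows that $\Delta_z$ lies in the socle of $\La$.

\begin{lemma}\label{nonzero}
We have $\tr(\Delta_z)\neq0$ for every link $z$.
\end{lemma}

\begin{proof}
Suppose $\tr(\Delta_z)=0$, and let $z$ be short. Rotate $\Delta_z$ to a path $uvu'$ whose middle arrow $v$ is a loop, or the arrow $\sigma$ of a critical link, if it contains such an arrow. By \eqref{dual}, $uv$ and $vu'$ lie in the socle. Unless $u=v=u'$, they are not closed, so they vanish. This contradicts Lemma \ref{relations}(b).

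If $u=v=u'$, then $v$ is not shared, since $(v,v,v)$ is not full. Nor does a loop lie in the triangle of a critical link. So $v\bar v$ and $v^*v$ are free, and hence non-zero. The socle element $v^2$ is therefore equal to $vq$ and to $q'v$, for some $q,q'\in e_{s(v)}J^2e_{s(v)}$. The elements $v-q'$, $v$, $v-q$ contradict Lemma \ref{relations}(b).

Let $z=\alpha\beta$ be long, with $f(z)=\nu\delta$. Every path to $t(\alpha)$ of positive length ends with $\alpha$, so \eqref{dual} gives $\beta\nu\delta=0$. Thus $\beta\nu$ is in the socle. No arrow joins two $1$-vertices, so $\beta\nu$ is free and $\beta\nu\notin J^3$. Hence $\beta\nu$ is closed, and $z=f(z)$ starts and ends at the same vertex. Then $z$ is not critical, so $\beta\bar\nu\neq0$. The socle element $\beta\nu$ therefore lies in $\beta\bar\nu\La e_{t(\alpha)}\subseteq J^3$, a contradiction.
\end{proof}

Rescaling one arrow for each $f$-orbit, we arrange that $\tr(\Delta_z)=1$ for all $z$.

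\subsection{The relations}

\begin{lemma}\label{quaternion}
There are functions $m_\bullet,c_\bullet$ on $Q_1$, constant on $g$-orbits, such that after adjusting the arrows we have $\tr(B_\theta)=c_\theta^{-1}$ for all $\theta$, and:
\begin{enumerate}
\item[(a)] $L_z=c_{\bar z_1}A_{\bar z_1}+b_zB_{\bar z_1}$ for each link $z$, where $b_z=0$ unless $z$ is a short loop fixed by $f$;
\item[(b)] $\beta f(x)=c_\beta A_\beta$ for each long link $x=\alpha\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the shortest $g$-path in the expression for $L_z\neq0$ given by Lemma \ref{adjust}, and let $c$ be its coefficient. The other paths begin with $p$. So $L_z=pu$ for a unit $u$ of the local algebra at $t(L_z)$, and $p=L_zu^{-1}$. For a closed path $q$ of positive length, \eqref{dual} gives $L_zq=0$ unless $q=\omega_z$ is a loop. Therefore
\begin{equation}\label{almost}
L_z=cp+b\Delta_z\qquad\text{and}\qquad\Delta_z=cp\,\omega_z,
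\end{equation}
where $b=0$ unless $z$ is short and $\omega_z$ is a loop.

The cycle $p\omega_z$ has no $f$-turn. This is clear if $z$ is long, or if $p\omega_z=y\sigma$. Otherwise it has at least three links, a $g$-turn, weight greater than $18$ and non-zero trace, so Lemma \ref{vanish} applies. Thus $p\omega_z=C^m$, where $C$ runs once around the $g$-orbit of $\bar z_1$. As $C^m$ is in the socle, $m$ is the largest exponent with $\tr(C^m)\neq0$, and $c=\tr(C^m)^{-1}$. These descriptions are invariant under rotation of $C$. Every $g$-orbit contains an arrow $\bar z_1$, so they define $m_\bullet$ and $c_\bullet$. We get $p=A_{\bar z_1}$ and $\Delta_z=c_{\bar z_1}B_{\bar z_1}$.

For (a), it remains to remove $b$ when $\omega=\omega_z$ is a loop different from $z$. Put $\theta=f(z)$ and replace $\theta$ by $\theta-b\theta\omega$. This cancels the term $b\Delta_z$. By \eqref{dual} applied to $L_\theta=\theta\omega$, the only paths of length at least two that change are $z\theta$ and $\theta z$. The latter occurs in none of the relations \eqref{almost}. Indeed, $\theta z=A_\theta$ would force a loop at $s(\theta)$, and $Q$ would have two vertices. So the other relations, the paths $B_\bullet$ and \eqref{dual} are unaffected.

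For (b), multiply both sides by a path $q\alpha$, where $q$ is closed at $s(\alpha)$, and apply $\tr$. We get $\tr(\Delta_xq)$ and $c_\alpha\tr(B_\alpha q)$. Since $\Delta_x$ and $B_\alpha$ lie in the socle, both values are $1$ if $q$ is trivial and $0$ otherwise.
\end{proof}

\begin{prop}\label{surface}
If $\La$ is not balanced, it is a non-exceptional weighted surface algebra.
\end{prop}

\begin{proof}
For each long link $x=\alpha\beta$, with $f(x)=y=\nu\delta$, add to $Q$ an arrow $\xi_x\colon t(\alpha)\to t(\nu)$. The resulting quiver $\hat Q$ is $2$-regular. Extend $f$ from the short arrows to $\hat Q_1$ by the orbits $(\alpha\ \xi_x\ \delta)$. The associated permutation $\bar f$ agrees with $g$ on $Q_1$ and sends $\xi_x$ to $\xi_y$. Make the new arrows virtual, with parameter $1$.

For $\theta\in Q_1$ we have $q_\theta\geqslant3$, because the paths $A_{\bar z_1}$ have length at least two. If $\xi_x$ is a loop, then $q_\beta\geqslant4$, since otherwise $\ba$ is a loop and $Q$ has two vertices. So these data define a weighted surface algebra $\La'$.

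Send $\xi_x$ to $\beta\nu\in\La$. The relations (1) for short arrows and for $\alpha$ are Lemma \ref{quaternion}(a). The relation for $\xi_x$ is Lemma \ref{quaternion}(b), and that for $\delta$ is the definition of the image of $\xi_y$.

For a critical link, the quadratic part of $r_\sigma$ contains $y$, so $\gamma\tau\notin J^3$. Since $\gamma\tau=c_\nu A_\nu$, this gives $q_\nu=3$. Hence $\theta=\gamma$ is exempt in (2), and $\theta=\beta$ is exempt in (3). For all other short $\theta$, relation (2) follows from \eqref{dual}. For $\theta=\alpha$ it reads $\Delta_x\alpha=0$. For $\theta=\xi_x$ it reads $\beta y\ba=0$, which follows from \eqref{dual} by rotation. The arrow $\delta$ is exempt.

If $g(\theta)=z_1$ for a link $z$, then (3) reads $\theta L_z=0$. This follows from \eqref{dual} outside the exempt case, because $\theta\neq\omega_z$. If $g(\theta)=\xi_x$, it reads $\delta\Delta_x=0$. In the remaining case $f(\theta)$ is virtual.

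We thus have a surjection $\La'\to\La$. The algebra $\La'$ has at least three vertices and a virtual arrow. It is not a singular triangle or spherical algebra, since $\La$ would then be balanced. So it is not exceptional. The paths $B_\theta$, $\theta\in Q_1$, span the socles of its indecomposable projectives and are non-zero in $\La$. Hence the surjection is injective.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

\subsection{The balanced case}

\begin{prop}\label{balanced}
If $\La$ is balanced, then $\La\cong H(Q,r,\lambda)$ with $\lambda\in K^*$, and $\lambda\neq-1$ if $r=1$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{special}. Let $S\cong K$ or $K\times K$ be spanned by the idempotents at the $2$-vertices. Let $e$ be their sum, and put $E=e\La e$. For $Z\in E$, write $S[Z]$ for the subalgebra generated by $S$ and $Z$. Let $\vf$ and $\psi$ be the sums of the $\vf_z$ over the links $z$ occurring in $X$ and in $Y$ respectively. Then
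$$\eta S\vf=0=\vf S\ve,\qquad\eta'S\psi=0=\psi S\ve'.$$

Modulo $\rad^2E$, both $\vf$ and $\psi$ are combinations of $X$ and $Y$ with invertible coefficients in $S$. So $E$ is generated by $S,X,\vf$, and $XS\vf=0=\vf SX$. Hence $Y=Xu+\vf v$ for units $u\in S[X]$ and $v\in S[\vf]$ that commute with $S$. Replacing $\eta$ by $\eta u$ and $\vf$ by $\vf v$ preserves the displayed relations and gives $\vf=Y-X$. In the same way, multiplying $\psi$ by a unit of $S[\psi]$ gives $\psi=X-Yu'$ for a unit $u'\in S[Y]$. Write
$$Yu'=Y+k,\qquad k=\sum_{n\geqslant1}\lambda_nY^n,\quad\lambda_n\in S,$$
where only odd $n$ occur for $Q^S$. Since $X$ annihilates $\vf$ and $Y$ annihilates $\psi$ on both sides,
$$X^2=XY=YX=Y(Y+k)=(Y+k)Y.$$
Thus $Yk=kY$. Comparing $Y\cdot X^2$ with $YX\cdot X$ gives $Y(Y+k)k=0$. As $Y^2$ is central in $S[Y]$, it follows that $Y^2k=0$.

Let $Y^{r+1}$ be the last non-zero power of $Y$. It is annihilated by $X$ and $Y$, so it lies in the socle. For $Q^S$ this forces $r$ to be odd. The two components of $Y^{r+1}$ are then rotations of each other, so they have the same trace and both are non-zero. Hence $Y^2k=0$ gives $\lambda_n=0$ for $n<r$. Also $\eta'Y^{r+1}=0=Y^{r+1}\ve'$, since $\tr(\eta'Y^{r+1}p\ve')=\tr(Y^{r+2}p)=0$ for all $p\in E$, and dually. In particular $r\geqslant1$, because $\eta'Y\neq0$ in a balanced algebra. Finally, $Yk=kY$ shows that the components of $\lambda=\lambda_r$ are equal, so $\lambda\in K$.

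Therefore $\La$ satisfies \eqref{H}, and $\La\cong H(Q,r,\lambda)$ by Section \ref{special}. If $\lambda=0$, the relations are differences of paths of equal length, and $H(Q,r,0)$ is infinite-dimensional. So $\lambda\neq0$. If $r=1$, then $1+\lambda\neq0$ because $\La$ is balanced.
\end{proof}

\subsection{Final conclusions}

\emph{(i)$\Rightarrow$(ii).} Every indecomposable non-projective module has period dividing $4$ \cite[Theorem IV.11.19]{SkY}. If $\Omega^2(S_i)\cong S_i$, then $\rad P_i\cong P_i/\soc P_i$, so the only arrow starting at $i$ is a loop. This is impossible, and so all simple modules have period $4$.

Suppose $\La$ is representation-finite (compare \cite{note}). If its tree class has $l$ vertices and Coxeter number $h$, then it has $|Q_0|(h-1)$ indecomposable non-projective modules \cite{BLR}. They lie in at most $l\leqslant h-1$ orbits of the Auslander--Reiten translation $\Omega^2$, each of size at most $2$. So $|Q_0|\leqslant2$, a contradiction.

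\emph{(ii)$\Rightarrow$(iii).} If $Q$ has no $1$-vertex, apply Theorem \ref{known}(c). Otherwise, Proposition \ref{surface} applies unless $\La$ is balanced. In the balanced case, Proposition \ref{balanced} and Section \ref{special} identify $\La$. For $r=1$ it is a non-singular triangle or spherical algebra. For $r\geqslant2$ it is a higher triangle or higher spherical algebra.

\emph{(iii)$\Rightarrow$(i).} This is Theorem \ref{known}(a) together with Proposition \ref{triangle}.\qed

\end{document}
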